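\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\SSS}{{\mathbb{S}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\begin{document}
\title[A short proof of topological equisingularity]{A short proof of topological equisingularity for function germs with $1$-dimensional critical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla proved that a smooth family of holomorphic function germs in at least five variables, with $1$-dimensional critical set, is topologically equisingular whenever it is equisingular at the critical set. We give a short proof of the complete statement: the Milnor fibration and the embedded link are constant, and over a cube of parameters there is a global trivialisation which is smooth on each stratum. By composing finitely many flows we push a fixed Milnor tube arbitrarily close to the origin. This replaces the extension theory of cuts on which the original proof rests.
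\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of~\cite{Bo}, on the topological triviality of families of holomorphic function germs with $1$-dimensional critical set.

We begin with the terminology. We write $B_r$ and $\SSS_r$ for the closed ball and the sphere of radius $r$ about the origin $O$, and $D_\delta\subset\CC$ for the closed disk of radius $\delta$. For a germ $g:(\CC^n,O)\to(\CC,0)$ and $0<\delta\ll r\ll 1$, the pair $(\SSS_r,\SSS_r\cap g^{-1}(0))$ is the {\em embedded link}, and $g:B_r\cap g^{-1}(\partial D_\delta)\to\partial D_\delta$ is the {\em Milnor fibration}. Germs which differ by a homeomorphism of $(\CC^n,O)$ are {\em topologically $R$-equivalent}. A family $f_t$ is {\em topologically $R$-equisingular} over $T$ if we can write $f_t\circ\varphi_t=f_{t_0}$, with germs of homeomorphisms $\varphi_t$ which vary continuously with $t\in T$.

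For isolated singularities in $n\neq 3$ variables, constancy of the Milnor number forces constancy of the embedded link and of the Milnor fibration (L\^e and Ramanujam~\cite{LR}), and also local topological $R$-equisingularity (Timourian~\cite{Ti}, King~\cite{Ki}). Holomorphic one-parameter families with $n=3$ are the subject of the recent preprint~\cite{OA}. For non-isolated singularities Massey~\cite{Mas} controlled the Milnor fibration by means of the L\^e numbers.

When the critical set is a curve, Fern\'andez de Bobadilla introduced {\em equisingularity at the critical set}. It asks that the critical curves keep their topological type, and that the transversal Milnor number be locally constant away from the origin (Definition~\ref{eacs}). He proved the following theorem, from which he derived his results on L\^e numbers and on topological stems. The restriction $n\geq 5$ is the standing assumption of~\cite{Bo} from its Section~5 on.\\

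\noindent\textbf{Theorem A}. (See Theorems~\ref{linkfib} and~\ref{requiv}.)
{\em Let $f_t:(\CC^n,O)\to(\CC,0)$, $n\geq5$, be a smooth family of holomorphic germs with $1$-dimensional critical sets $\Sigma_t$, parametrised by a connected manifold $T$. Suppose that it is equisingular at the critical set.
\begin{enumerate}[(i)]
\item All the $f_t$ have diffeomorphic Milnor fibrations.
\item All the $f_t$ have homeomorphic embedded links and are topologically $R$-equivalent.
\item When $T$ is a cube, the family is topologically $R$-equisingular over the whole of $T$. The $\varphi_t$ restrict to diffeomorphisms, smooth in $t$, both on the complement of $\Sigma_{t_0}$ and on $\Sigma_{t_0}\setminus\{O\}$.
\end{enumerate}}
\medskip

As in~\cite{Bo}, the slices transverse to the critical curve require a version for isolated singularities. One argument will prove both.\\

\noindent\textbf{Preliminary Theorem}. (See Theorems~\ref{connection} and~\ref{requiv}.)
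{\em A smooth family of isolated singularities in at least $4$ variables, with constant Milnor number and parametrised by a cube, is topologically $R$-equisingular by a trivialisation which is smooth outside the origin.}\\

The difficulty is that the Milnor radius of $f_t$ is not known to be locally bounded below. In~\cite{Bo} the spheres are therefore replaced by {\em cuts}, hypersurfaces which play the role of a Milnor sphere for all $t$ at once. Small cuts are built by extending them cube by cube over a double subdivision of the base, subject to a system of order relations. The region between two cuts is then trivialised in families, and the trivialisations are assembled into a conical vector field. The construction is carried out twice, and the circles in the critical curve need a further argument with holomorphic normal bundles. Cuts are also the method of~\cite{BP}, which treats $n=3$. We know of no other proof of Theorem~A.

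We never extend a cut, and we need no conical structure in families. Our proof has three steps.
\begin{enumerate}
\item For {\em one} parameter $t$, the $h$-cobordism theorem, applied inside $f_t^{-1}(0)$, gives a flow which pushes a fixed Milnor tube into a small one (Proposition~\ref{product}).
\item Finitely many of these flows, composed in order of increasing radius, push the fixed tube close to the origin for all parameters in a fixed compact set (Proposition~\ref{squeeze}). The image of its outer face serves as a cut.
\item One formula lifts the vector fields of $T$ to fields tangent to a sequence of disjoint cuts, which may lie over different pieces of $T$. The cuts trap the trajectories, so the flows are continuous at the origin (Proposition~\ref{lift}).
\end{enumerate}
The last step works over any base. In particular it applies directly to the family of transversal slices, whatever its monodromy.

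Several ideas are borrowed. The use of the $h$-cobordism theorem is that of~\cite{LR}. From~\cite{Bo} we take the idea of a cut, the use of complex normal slices, and the splitting of the cobordism into a neighborhood of the critical curve and its complement. Our adapted vector fields are a variant of the controlled fields of Thom and Mather~\cite{Mat}. Step~(2) is an engulfing argument, in the spirit of the bundle theorems for non-proper submersions in~\cite[Essay~II]{KS} and~\cite{Me}. In Step~(3), the device of disjoint barriers over the members of a cover is the one with which del Hoyo~\cite{dH} constructs complete connections on fibre bundles. Working first on the zero set, and then passing to nearby levels, is also a feature of~\cite{BP} and~\cite{OA}. No result of~\cite{Bo}, \cite{LR}, \cite{Ki} or~\cite{Ti} is used.

Section~2 contains the setting, the classical results that we quote, and a lemma on transversal slices. Section~3 introduces adapted functions and vector fields. The three steps occupy Section~4, and Sections~5 and~6 deduce Theorem~A.

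\section{Equisingularity at the critical set}

\noindent\textbf{Setting and notation}. Let $\tau:E\to T$ be a smooth hermitian vector bundle of rank $n$ over a manifold $T$, which we identify with the zero section. Let $f:\Omega\to\CC$ be a smooth function on an open neighborhood of $T$, which vanishes on $T$ and whose restrictions $f_t$ to the fibres are holomorphic. Let $\Sigma$ be the union of the critical sets of the $f_t$, and put
\[S:=\Sigma\setminus T,\qquad V:=f^{-1}(0),\qquad B_r:=\{x\in E:|x|\leq r\}.\]
A subscript $t\in T$ or $U\subset T$ denotes the part of a set which lies over $t$ or $U$. A vector is {\em vertical} if $d\tau$ annihilates it.

We allow $T$ to have corners. A field lying over a vector field of $T$ is then integrated only as long as the projected trajectory exists, and openness of the domain of its flow is understood relative to this condition.

\begin{definition}[\cite{Bo}, Section~4]
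\label{eacs}
Suppose that every $\Sigma_t$ has dimension $1$ at $O$. The family is {\em equisingular at the critical set} if each $t_0\in T$ has a neighborhood $U$ and a radius $R$, with $|x|$ free of critical points on $S_{t_0}\cap B_R$, such that the following holds in $(B_R)_U$.
\begin{enumerate}
\item $S$ is a smooth submanifold of dimension $\dim T+2$, and $\tau|_S$ is a submersion.
\item For $t\in U$ the pair $(\Sigma_t\cap B_R,O)$ is homeomorphic to $(\Sigma_{t_0}\cap B_R,O)$, which is the cone over a union of circles.
\item The generic transversal Milnor number $\mu(p)$ is a locally constant function of $p\in S$.
\end{enumerate}
\end{definition}

Here $\mu(p)$ is the Milnor number at $p\in S_t$ of the restriction of $f_t$ to a generic affine hyperplane through $p$. It is the minimum over all hyperplanes through $p$.

\begin{remark}
\label{annuli}
By (2), $S_t\cap B_R$ is a disjoint union of closed disks punctured at $O$. In particular $f_t$ vanishes on it. Given $0<\epsilon<R$, by (1) we can shrink $U$ so that $|x|$ has no critical point on $S_t\cap\{\epsilon\leq|x|\leq R\}$ for $t\in U$. Suppose that $r<\epsilon$ and that $|x|$ has no critical point on $S_t\cap B_r$ either. Then the punctured disks arise from $S_t\cap\{r\leq|x|\leq\epsilon\}$ by attaching collars. Hence this surface is a disjoint union of annuli, each with one boundary circle on each of the two spheres.
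\end{remark}

We treat two cases simultaneously.

\smallskip
\noindent\textbf{Case I}. We have $n\geq4$, and each $f_t$ has an isolated critical point at $O$, with locally constant Milnor number. Since the sum of the Milnor numbers is conserved under perturbation, we can shrink $\Omega$ so that $S$ is empty.

\smallskip
\noindent\textbf{Case II}. We have $n\geq5$, and the family is equisingular at the critical set. We shrink $\Omega$ so that (1), (3) and the inclusion $\Sigma\subset V$ hold throughout $\Omega$.

\subsection{Classical results}
Besides Ehresmann's theorem, Thom's first isotopy lemma~\cite{Mat} and the triangulability of analytic sets~\cite{Loj}, we use the following facts.

\smallskip
\noindent\textbf{(C1)} (\cite{Wh}, \cite[\S\S2, 5]{Mi}, \cite{Le}.) Let $g:(\CC^n,O)\to(\CC,0)$, $n\geq4$, have critical set $\Sigma_g$ of dimension at most $1$. Near $O$, the sets $\{O\}$, $\Sigma_g\setminus\{O\}$, $g^{-1}(0)\setminus\Sigma_g$ and $\{g\neq0\}$ form a Whitney stratification, transverse to all small spheres. For $0<\delta\ll r\ll1$ the fibres over $D_\delta\setminus\{0\}$ are transverse to $\SSS_r$. The set $B_r\cap g^{-1}(0)$ and the tube $X=B_r\cap g^{-1}(D_\delta)$ are contractible, the link $K=\SSS_r\cap g^{-1}(0)$ is simply connected, and $(\partial X,K)$ is homeomorphic to $(\SSS_r,K)$.

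\smallskip
\noindent\textbf{(C2)} (\cite{LS}.) Let $g(s,z)$ be holomorphic near the origin of $\CC\times\CC^{n-1}$, with $g(s,0)=0$. Suppose that $g(s,\cdot)$ has an isolated critical point at $0$ whose Milnor number does not depend on $s$. Then every limit of hyperplanes $\ker dg(x)$, as $x$ tends to the origin through regular points, contains the $s$-axis.

\smallskip
\noindent\textbf{(C3)} (\cite[Lemma~7.3]{Mat}.) Suppose that a submanifold $P'$ is Whitney regular over a submanifold $P$. The projection and the radius function of any tubular neighborhood of $P$ define a submersion $P'\to P\times\RR$ near $P$.

\smallskip
\noindent\textbf{(C4)} (The $h$-cobordism theorem in relative form, \cite{Sm}; see also~\cite{Mi2}.) Let $Z$ be a compact smooth cobordism of dimension at least $6$ between $Z_-$ and $Z_+$, with a possibly empty side boundary $Z_0$. If $Z$ and $Z_\pm$ are simply connected and $H_*(Z,Z_-;\ZZ)=0$, then any product structure on $Z_0$ extends to $Z$.

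By uniqueness of collars, (C4) can be expressed with functions. Let $h$ be a smooth map from a neighborhood of $\partial Z$ to $[a,b]$, with $h^{-1}(a)=Z_-$ and $h^{-1}(b)=Z_+$, such that neither $h$ nor $h|_{Z_0}$ has critical points. Then $h$ agrees near $\partial Z$ with a smooth function on $Z$ without critical points.

\subsection{Transversal slices}
In Case II each $S_t$ is both an analytic curve and a smooth submanifold, so it is a complex submanifold. The first assertion of the next lemma appears in~\cite[Section~3]{Bo}. Its derivation from (C2) follows a suggestion of Gaffney recorded there.

\begin{lema}
\label{slices}
Let $p\in S_t$, and let $H\subset E_t$ be a complex hyperplane transverse to $T_pS_t$.
\begin{enumerate}
\item The restriction of $f_t$ to $p+H$ has an isolated critical point at $p$, with Milnor number $\mu(p)$.
\item There is no sequence $x_k\to p$, with $x_k\in\Omega_{t_k}\setminus\Sigma$, such that $\ker df_{t_k}(x_k)\to H$.
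\end{enumerate}
\end{lema}
\begin{proof}
Let $H_0$ be a generic hyperplane. For $q\in S_t$ near $p$, the Milnor number of $f_t|_{q+H_0}$ at $q$ is at most $\mu(p)$ by semicontinuity, and at least $\mu(q)=\mu(p)$. After straightening $S_t$ we may apply (C2), which gives (2) for sequences inside $\Omega_t$.

Join $H_0$ to $H$ by a path $H_\lambda$, $\lambda\in[0,1]$, of hyperplanes transverse to $T_pS_t$. By what we have just shown, some punctured ball about $p$ contains no critical point of any $f_t|_{p+H_\lambda}$. The Milnor number is the local degree of the gradient, so it does not depend on $\lambda$. This proves (1).

Now suppose that $H_k:=\ker df_{t_k}(x_k)$ tends to $H$. The functions $f_{t_k}|_{x_k+H_k}$ converge to $f_t|_{p+H}$. By (1), for large $k$ their Milnor numbers near $p$ add up to $\mu(p)$. But $x_k+H_k$ meets $S_{t_k}$ at a point close to $p$, which contributes at least $\mu(p)$, and $x_k$ is a second critical point. This is a contradiction.
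\end{proof}

The spaces $(T_pS_t)^\perp\subset E_t$ form a hermitian bundle of rank $n-1$ over $S$. The map $(p,y)\mapsto p+y$ identifies a neighborhood of its zero section with an open neighborhood $N$ of $S$ in $\Omega\setminus T$. We denote the projection by $\pi:N\to S$ and put $y(x):=x-\pi(x)$. Note that $\tau\circ\pi=\tau$.

By Lemma~\ref{slices}~(1), after shrinking $N$, {\em the function $f|_N$ is a family over the base $S$ which belongs to Case~I}. We call it the {\em transversal family}. In Case~I we let $N$ be empty.

\section{Adapted neighborhoods}

\subsection{Adapted functions}

\begin{definition}
A smooth real function $h$ on an open subset of $\Omega\setminus T$ is {\em adapted} if $h=h\circ\pi$ near $S$. It is {\em regular} on a set $L\subset V\setminus T$ if its restrictions to the manifolds $S_t$ and $V_t\setminus\Sigma_t$ have no critical point in $L$.
\end{definition}

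Fix a smooth function $\chi:\RR\to[0,1]$ which equals $1$ near $0$ and has support in $(-1,1)$. If $\theta$ is a bump function on $S$ and $\eta>0$ is small, then $\chi(|y|/\eta)\,(\theta\circ\pi)$ is an adapted bump function. Hence every open cover of $\Omega\setminus T$ has an adapted partition of unity. Functions pulled back from $T$ are adapted.

We need an adapted substitute $\rho$ for $|x|$. With it we will write
\[X(r,\delta):=\{\rho\leq r,\ |f|\leq\delta\},\qquad V(r):=X(r,0),\qquad K(r):=V\cap\{\rho=r\}.\]

\begin{lema}
\label{radius}
There is an adapted function $\rho$ on $\Omega\setminus T$, extended by zero to $T$, which equals $|x|$ on $S$, satisfies $|x|/2\leq\rho\leq2|x|$, and has the following properties for each fixed $t$ and $0<\delta\ll r\ll1$.
\begin{enumerate}
\item It is regular on $V_t(r)\setminus\{O\}$.
\item The sets $V_t(r)$ and $X_t(r,\delta)$ are contractible, and $K_t(r)$ is simply connected.
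\item The pair $(\partial X_t(r,\delta),K_t(r))$ is homeomorphic to the embedded link of $f_t$. The restriction of $f_t:X_t(r,\delta)\to D_\delta$ over $\partial D_\delta$ is diffeomorphic to the Milnor fibration.
\end{enumerate}
\end{lema}
\begin{proof}
Put $u(x):=|x|$. In Case I we take $\rho:=u$ and apply (C1). Consider Case~II.

\textbf{Step 1}: an outward field. For $p\in S_t$ let $e(p)$ be the orthogonal projection of $p/|p|$ to $T_pS_t$. For $x\in N_t\setminus S$ let $e(x)$ be the orthogonal projection of $e(\pi(x))$ to $\ker df_t(x)$. By Lemma~\ref{slices}~(2), the vertical field $e$ is continuous on $N$. On $S$ we have $du(e)=|e|^2$. After shrinking $N$ we therefore have, on all of $N$,
\begin{equation}
\label{estimate}
du(e)>|e\circ\pi|^2-1/4,\qquad |y|<u/2.
\end{equation}

\textbf{Step 2}: the function. Let $\{\theta_i\}_{i\geq1}$ be a locally finite partition of unity on $S$ with compact supports. Define
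\[a_i:=(\theta_i\circ\pi)(u\circ\pi-u),\qquad b_i:=\chi(|y|/\eta_i)\,a_i,\qquad \rho:=u+\sum_i b_i,\]
with $\eta_i>0$ to be chosen. Since $|a_i|\leq|y|$, we have
\[|db_i(e)|\leq|da_i(e)|+\max|\chi'|\cdot|dy(e)|.\]
The right hand side is continuous and independent of $\eta_i$. It vanishes on $S$, because $a_i$ and $y$ vanish on $S$ and $e$ is tangent to $S$. So we can choose $\eta_i<1/i$ such that $b_i$ has compact support in $N$ and $|db_i(e)|<2^{-i-2}$. These supports are locally finite in $\Omega\setminus T$. Thus $\rho$ is smooth, equals $u\circ\pi$ near $S$, and equals $u$ near every point outside $N$. Also $|\rho-u|\leq u/2$.

\textbf{Step 3}: comparison with balls. Fix $t$ and put $\rho_\lambda:=(1-\lambda)u+\lambda\rho$ for $\lambda\in[0,1]$. Parametrising the branches of $\Sigma_t$ shows that $|e(p)|\to1$ as $p\to O$ in $S_t$. By~(\ref{estimate}), on the part of $N_t$ close to $O$ we have
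\[d\rho_\lambda(e)>|e\circ\pi|^2-1/2>0.\]
Outside $N$ we use the transversality in (C1). We obtain (1). We also find that, for $0<\delta\ll r\ll1$, every hypersurface $\{\rho_\lambda=r\}$ in $\Omega_t$ is transverse to $S_t$ and to the smooth part of each fibre of $f_t$ over $D_\delta$.

Refine the stratification in (C1) by the hypersurface $|f_t|=\delta$, multiply it by $[0,1]$, and cut it by the conditions $\rho_\lambda<r$ and $\rho_\lambda=r$. By transversality we get a Whitney stratification of the compact set
\[\{(\lambda,x)\in[0,1]\times\Omega_t:\rho_\lambda(x)\leq r,\ |f_t(x)|\leq\delta\},\]
and $\lambda$ is a submersion on each stratum. The first isotopy lemma identifies the round tube ($\lambda=0$) with $X_t(r,\delta)$, respecting boundaries and zero sets. Ehresmann's theorem, applied to $(\lambda,f_t)$ over $[0,1]\times\partial D_\delta$, identifies the two fibrations. Now (2) and (3) follow from (C1).
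\end{proof}

We fix $\rho$. We call $r$ {\em small for} $t$ if it lies in the range given by the lemma and the stratification (C1) of $f_t$ is Whitney regular near $(B_{2r})_t$.

\subsection{Adapted vector fields}

\begin{definition}
A vector field on an open subset of $\Omega$ is {\em tame} if it restricts to a smooth tangent field on each of $T$, $S$ and $\Omega\setminus\Sigma$, and the three flows together form a continuous map with open domain. A {\em tame connection} for $f$ is a $C^\infty(T)$-linear map $w\mapsto\tilde w$, from smooth vector fields on $T$ to tame fields on $\Omega$, such that $d\tau(\tilde w)=w$ and $df(\tilde w)=0$.
\end{definition}

A tame field need not be continuous. By the group law of flows, tameness is a local property, and a trajectory of a tame field can be continued as long as it stays in a compact subset of the domain of the field.

Our goal is to construct a tame connection. We do so under the following hypothesis, which is empty in Case~I and which will be removed in Theorem~\ref{connection}.\\

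\noindent\textbf{Assumption} $(*)$. The transversal family has a tame connection $w\mapsto w^\sharp$.\\

Thus a smooth field $w$ on $S$ has an extension $w^\sharp$ to $N$, smooth outside $S$ and with continuous flow, such that $d\pi(w^\sharp)=w$ and $df(w^\sharp)=0$.

\begin{definition}
A vector field $v$ on an open subset of $\Omega\setminus T$ is {\em adapted} if it restricts to smooth tangent fields on $S$ and on $\Omega\setminus\Sigma$, satisfies $df(v)=0$, and equals $(v|_S)^\sharp$ near $S$.
\end{definition}

Adapted fields are tame, and their flows preserve $f$ and commute with $\pi$ near $S$. By the linearity of $\sharp$ they form a module over the adapted functions, so they can be patched by adapted partitions of unity. If $h$ and $v$ are adapted then so is the function $dh(v)$, since near $S$ it equals $dh(v|_S)\circ\pi$.

\begin{lema}
\label{fields}
\begin{enumerate}
\item There is a $C^\infty(T)$-linear map $w\mapsto\hat w$, from smooth fields on $T$ to adapted fields on $\Omega\setminus T$, with $d\tau(\hat w)=w$.
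\item Let $h$ be adapted, and regular on a compact set $L\subset V\setminus T$. There is a vertical adapted field $\xi$, with compact support in any prescribed neighborhood of $L$, such that $dh(\xi)=1$ on a neighborhood of $L$ in $\Omega$.
\end{enumerate}
\end{lema}
\begin{proof}
By partitions of unity both problems are local. Outside $\Sigma$ the map $(\tau,f)$ is a submersion, and at the points of $L\setminus S$ so is $(\tau,f,h)$. This gives local solutions there. Near a point of $S$ we first solve the problem on $S$, using the submersion $\tau|_S$, respectively $(\tau,h)|_S$, and then apply $\sharp$.
\end{proof}

A {\em move} is a finite composition of time-one maps of vertical adapted fields with compact support in $\Omega\setminus T$. A move $\psi$ is a homeomorphism of $\Omega$ which is the identity near $T$ and preserves $\tau$ and $f$. It restricts to diffeomorphisms of $S$ and of $\Omega\setminus\Sigma$, and it commutes with $\pi$ near $S$. Consequently, {\em if $h$ is adapted and regular on $L$, then $h\circ\psi^{-1}$ is adapted and regular on $\psi(L)$}.

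\section{Cuts}

Let $t_0\in T$, and let $\epsilon$ be small for $t_0$ and, in Case II, less than $R$. Choose a compact neighborhood $U$ of $t_0$, diffeomorphic to a cube, such that $(B_{2\epsilon})_U\subset\Omega$, the function $\rho$ is regular on $K_U(\epsilon)$, and, in Case II, Remark~\ref{annuli} applies. Regularity holds for small $U$ by Lemma~\ref{fields}~(2) applied to $K_{t_0}(\epsilon)$. We call $(U,\epsilon)$ an {\em admissible pair} at $t_0$.

For such a pair, Lemma~\ref{fields}~(2) gives a vertical adapted field $\nu$, with compact support in $\Omega\setminus T$, such that
\begin{equation}
\label{nu}
d\rho(\nu)=1\quad\text{near }K_U(\epsilon).
\end{equation}
By compactness, (\ref{nu}) also holds near $X_U(\epsilon,\delta)\cap\{\rho=\epsilon\}$ for all small $\delta$.

\subsection{The space between two radii}
Fix an admissible pair $(U,\epsilon)$ at $t_0$, a parameter $t\in U$, and a radius $r<\epsilon$ which is small for $t$. Put
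\[W:=V_t\cap\{r\leq\rho\leq\epsilon\},\qquad K_-:=K_t(r),\qquad K_+:=K_t(\epsilon).\]
The flows given by Lemma~\ref{fields}~(2) show that $K_-$ and $K_+$ have two-sided collars in $V_t$.

\begin{lema}
\label{homotopy}
The spaces $K_-$, $K_+$ and $W$ are simply connected, and $H_*(W,K_-;\ZZ)=0$.
\end{lema}
\begin{proof}
For a field $w$ on $T$, the adapted lift $\hat w-d\rho(\hat w)\nu$ preserves $f$ and, near the compact set $K_U(\epsilon)$, also $\rho$. The flows of such lifts identify $K_+$ with $K_{t_0}(\epsilon)$. So both $K_+$ and $K_-$ are simply connected by Lemma~\ref{radius}.

Let $\delta>0$ be small. By~(\ref{nu}) and the inclusion $\Sigma\subset V$, in each fibre over $U$ the faces $\rho=\epsilon$ and $|f|=\delta$ of $X(\epsilon,\delta)$ are regular level sets and meet transversely. By Ehresmann's theorem for manifolds with corners, $X_t(\epsilon,\delta)$ is diffeomorphic to $X_{t_0}(\epsilon,\delta)$, and hence is contractible.

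The analytic set $V_t$ is a neighborhood retract in $\Omega_t$. Because of the collar of $K_+$, so is $V_t(\epsilon)$. Hence $V_t(\epsilon)$ is a retract of $X_t(\epsilon,\delta)$ for small $\delta$, and it is contractible too. Now $V_t(\epsilon)$ is the union of $W$ and the contractible set $V_t(r)$ along $K_-$. Excision gives $H_*(W,K_-;\ZZ)=0$, so $W$ is connected, and van Kampen's theorem gives $\pi_1(W)=1$.
\end{proof}

\begin{prop}
\label{product}
There exist a vertical adapted field $\xi$ with compact support in $\Omega\setminus T$, an open neighborhood $U'$ of $t$ in $U$, and $\delta_0>0$, with the following property for $0\leq\delta\leq\delta_0$. The forward flow of $\xi$ maps each of $X_{U'}(\epsilon,\delta)$ and $X_{U'}(r,\delta)$ into itself, and its time-one map takes the first set onto the second.
\end{prop}
\begin{proof}
We first construct an adapted function $h$ which equals $\rho$ on a neighborhood of $K_-\cup K_+$ in $\Omega$ and is regular on $W$. In Case~I we omit Step~1, and begin Step~2 with $h:=\rho$, $Z:=W$ and $Z_\pm:=K_\pm$.

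\textbf{Step 1}: we remove a product neighborhood of the critical curve. By Remark~\ref{annuli}, $A:=W\cap S$ is a union of annuli joining $K_-$ to $K_+$. So there is a smooth function $k$ on $S$, with compact support disjoint from $\partial A$, such that $(\rho+k)|_A$ has no critical points. Put $h:=\rho+\chi(|y|/\eta_0)(k\circ\pi)$, with $\eta_0$ so small that $h=\rho$ near $K_\pm$. This function is adapted, and regular on $A$. Choose a vertical adapted field $\zeta$ with $dh(\zeta)=1$ near $A$.

Let $C:=A\cap K_-$. Since $\rho$ is adapted, for small $\eta>0$ the set
\[Y_-:=\{x\in V_t\cap N:\pi(x)\in C,\ |y|\leq\eta\}\]
is a neighborhood of $C$ in $K_-$. Put $M:=Y_-\cap\{|y|=\eta\}$. As $r$ is small for $t$, (C3) shows that, for small $\eta$, the map
\[(\pi,|y|):Y_-\setminus C\to C\times(0,\eta]\]
is a proper submersion. Thus $M\to C$ is a smooth fibre bundle and $Y_-$ is its mapping cylinder. The fibres are links of singularities in $n-1\geq4$ variables, so they are simply connected. It follows that $M\subset Y_-$ induces a bijection of connected components and an isomorphism of their fundamental groups.

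Near $A$ the flow of $\zeta$ commutes with $\pi$, and $h$ and $\rho$ factor through $\pi$. For small $\eta$ this flow therefore carries $Y_-$ across $W$, and into $K_+$ at time $\epsilon-r$. It sweeps out a neighborhood
\[Y\cong Y_-\times[r,\epsilon]\]
of $A$ in $W$, on which $h$ is regular and equal to the second coordinate. The product structure is smooth outside $A$. The closure $Z$ of $W\setminus Y$ is then a compact smooth cobordism between the manifolds $Z_\pm:=Z\cap K_\pm$, with side boundary $Z_0\cong M\times[r,\epsilon]$.

We recover $K_\pm$ from $Z_\pm$ by attaching a copy of $Y_-$ along $M$, and $W$ from $Z$ by attaching $Y_-\times[r,\epsilon]$ along $M\times[r,\epsilon]$. By van Kampen's theorem these operations change neither the set of components nor the fundamental group. So $Z_\pm$ and $Z$ are simply connected, by Lemma~\ref{homotopy}. The product structure and excision give
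\[H_*(Z,Z_-)\cong H_*(Z,Z_-\cup Z_0)\cong H_*(W,K_-\cup Y)\cong H_*(W,K_-)=0.\]

\textbf{Step 2}: we remove the critical points. In both cases $Z$ has dimension $2n-2\geq6$ and satisfies the hypotheses of (C4). So we can make $h|_Z$ free of critical points by adding a function with compact support in the interior of $Z$. That interior is a submanifold of $\Omega\setminus\Sigma$. Hence the correction extends to a smooth function on $\Omega$ whose support misses $\Sigma$, $K_\pm$ and $W\setminus Z$. Adding it to $h$ gives the required function.

\textbf{Step 3}: the flow. By Lemma~\ref{fields}~(2) there is a compactly supported vertical adapted field $\xi$ with $dh(\xi)=r-\epsilon$ on a neighborhood of $W$ in $\Omega$. For $(t',s)\in U\times\CC$ close to $(t,0)$, the compact set
\[f_{t'}^{-1}(s)\cap\{r\leq\rho\leq\epsilon\}\]
lies in that neighborhood, and $h=\rho$ near its two ends. The flow preserves $f_{t'}^{-1}(s)$, and on this compact set it decreases $h$ at the constant speed $\epsilon-r$. So every trajectory which meets the set enters it through $\rho=\epsilon$ and leaves it through $\rho=r$ exactly one unit of time later. Neither end can be crossed outwards. The proposition follows.
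\end{proof}

\subsection{Existence of small cuts}
The neighborhood $U'$ in Proposition~\ref{product} depends on $r$, and may shrink to a point as $r$ tends to $0$. Composing the flows in the right order overcomes this.

\begin{prop}
\label{squeeze}
For every admissible pair $(U,\epsilon)$ and every $c>0$ there is a move $\psi$ such that $\psi(V_U(\epsilon))\subset\{\rho<c\}$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{product} at each $t\in U$, with a radius less than $c$. By compactness we obtain fields $\xi_1,\dots,\xi_m$, radii $r_1,\dots,r_m$, and open sets $U'_1,\dots,U'_m$ which cover $U$. Number them so that
\[r_1\leq r_2\leq\dots\leq r_m<c.\]
Choose smooth functions $\theta_i:T\to[0,1]$ such that $\theta_i$ vanishes on $U\setminus U'_i$, and at each point of $U$ some $\theta_i$ equals $1$. Let $\psi_i$ be the time-one map of $(\theta_i\circ\tau)\xi_i$. For every $t\in U$ it maps $V_t(\epsilon)$ into itself and $V_t(r_i)$ into itself. If $\theta_i(t)=1$, it maps $V_t(\epsilon)$ into $V_t(r_i)$.

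Put $\psi:=\psi_m\circ\dots\circ\psi_1$. Let $x\in V_t(\epsilon)$, and choose $i$ with $\theta_i(t)=1$. The first $i-1$ maps keep $x$ in $V_t(\epsilon)$. Then $\psi_i$ sends it into $V_t(r_i)\subset V_t(r_{i+1})$. Next $\psi_{i+1}$ keeps it in $V_t(r_{i+1})\subset V_t(r_{i+2})$, and so on. Thus $\psi(x)\in V_t(r_m)$.
\end{proof}

The {\em cuts} that we use are the hypersurfaces $\psi(X_U(\epsilon,\delta)\cap\{\rho=\epsilon\})$, for small $\delta$.

\subsection{Existence of tame connections}

\begin{prop}
\label{lift}
Under Assumption $(*)$, the family $f$ has a tame connection whose fields are adapted on $\Omega\setminus T$.
\end{prop}
\begin{proof}
Take countably many admissible pairs such that the interiors of their sets $U$ cover $T$. List them in a sequence $(U_j,\epsilon_j)$, $j\geq1$, in which each pair occurs infinitely often. We construct inductively moves $\psi_j$ and vertical adapted fields $\xi_j$ with compact support in $\Omega\setminus T$.

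Choose $0<c_j<1/j$ such that $\{\rho<c_j\}$ misses the supports of $\xi_1,\dots,\xi_{j-1}$. By Proposition~\ref{squeeze} there is a move $\psi_j$ with $\psi_j(V_{U_j}(\epsilon_j))\subset\{\rho<c_j\}$. The adapted function $h_j:=\rho\circ\psi_j^{-1}$ is regular on $L_j:=\psi_j(K_{U_j}(\epsilon_j))$. By Lemma~\ref{fields}~(2) we can choose $\xi_j$, supported in $\{0<\rho<c_j\}$, with $dh_j(\xi_j)=1$ on an open neighborhood $G_j$ of $L_j$.

The supports of the $\xi_j$ are pairwise disjoint, and locally finite in $\Omega\setminus T$. For a field $w$ on $T$ we define
\begin{equation}
\label{formula}
\tilde w:=\hat w-\sum_{j}dh_j(\hat w)\,\xi_j\quad\text{on }\Omega\setminus T,\qquad\tilde w:=w\quad\text{on }T.
\end{equation}
This is a lift of $w$ which depends $C^\infty(T)$-linearly on $w$ and annihilates $f$. On $\Omega\setminus T$ it is adapted, hence tame. On $G_j$ it satisfies $dh_j(\tilde w)=0$.

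It remains to prove tameness near $T$. By compactness there is $\delta_j>0$ such that
\[Q_j:=\psi_j(X_{U_j}(\epsilon_j,\delta_j))=\{x\in\Omega_{U_j}:h_j(x)\leq\epsilon_j,\ |f(x)|\leq\delta_j\}\]
lies in $\{\rho<c_j\}$, and the cut $Q_j\cap\{h_j=\epsilon_j\}$ lies in $G_j$. Along a trajectory of $\tilde w$ the function $f$ is constant, and $h_j$ is locally constant while the trajectory is in $G_j$. So no trajectory enters or leaves $Q_j$ while its projection stays in $U_j$.

Fix one of our pairs $(U,\epsilon)$. The sets $Q_j$ which correspond to it form a fundamental system of compact neighborhoods of $U$ in $\Omega_U$. A point of $Q_j\setminus T$ lies outside some other member $Q_l$ of this system. Over $U$ its trajectory is confined to $Q_j\setminus Q_l$, which is relatively compact in $\Omega\setminus T$. Therefore the trajectory exists, avoids $T$ and remains in $Q_j$ for as long as its projection remains in $U$. Thus near an interior point of $U$ the flow is defined for a uniform time. Since $Q_j$ is arbitrarily small, the flow is continuous along $T$ there.
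\end{proof}

\begin{theo}
\label{connection}
In Cases I and II, Assumption $(*)$ holds, and $f$ has a tame connection whose fields are adapted on $\Omega\setminus T$.
\end{theo}
\begin{proof}
In Case I the set $S$ is empty, so Proposition~\ref{lift} applies unconditionally, over any base. In Case II the transversal family belongs to Case I, so it has a tame connection. This is Assumption $(*)$, and Proposition~\ref{lift} applies again.
\end{proof}

\section{The embedded link and the Milnor fibration}

\begin{theo}
\label{linkfib}
In Cases I and II, if $T$ is connected, all the germs $f_t$ have diffeomorphic Milnor fibrations and homeomorphic embedded links.
\end{theo}
\begin{proof}
It suffices to compare $f_{t_0}$ with $f_t$ for $t\in U$, where $(U,\epsilon)$ is an admissible pair at $t_0$. Let $r<\epsilon$ be small for $t$, and let $\delta>0$ be sufficiently small. Choose a field $w$ on $T$ with a trajectory which runs from $t_0$ to $t$ inside $U$.

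With $\tilde w$ from Theorem~\ref{connection} and $\nu$ from~(\ref{nu}), consider the lift $\tilde w-d\rho(\tilde w)\nu$. It equals $\tilde w$ near $T$ and is adapted on $\Omega\setminus T$, so it is tame. It preserves $f$, and it preserves $\rho$ near the face $\rho=\epsilon$ of the compact set $X_U(\epsilon,\delta)$. Its flow therefore gives the first of the homeomorphisms
\[X_{t_0}(\epsilon,\delta)\longrightarrow X_t(\epsilon,\delta)\longrightarrow X_t(r,\delta),\]
and Proposition~\ref{product} gives the second. Both commute with $f$, take boundary to boundary, and are diffeomorphisms outside $\Sigma$. We conclude by applying Lemma~\ref{radius}~(3) to the first and to the last tube.
\end{proof}

\section{Topological $R$-equivalence}

\begin{theo}
\label{requiv}
In Cases I and II, let $T=[0,1]^d$ and $t_0\in T$. There exist an open neighborhood $B$ of $O$ in $\Omega_{t_0}$ and a homeomorphism $\Phi$ from $T\times B$ onto an open neighborhood of $T$ in $\Omega$ such that
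\begin{enumerate}
\item $\tau(\Phi(t,x))=t$, the point $\Phi(t,O)$ is the origin of $E_t$, and $\Phi(t_0,x)=x$;
\item $f(\Phi(t,x))=f_{t_0}(x)$;
\item $\Phi$ maps $T\times(B\setminus\Sigma)$ and $T\times(B\cap S)$ diffeomorphically onto open subsets of $\Omega\setminus\Sigma$ and of $S$ respectively.
\end{enumerate}
\end{theo}
\begin{proof}
Let $t^1,\dots,t^d$ be the coordinates of $T$. Let $\Phi_i^s$ be the flow of the lift of $\partial/\partial t^i$ by the connection of Theorem~\ref{connection}, and define
\[\Phi(t,x):=\Phi_d^{\,t^d-t_0^d}\circ\dots\circ\Phi_1^{\,t^1-t_0^1}(x).\]
The projected path stays in the cube. By tameness, $\Phi$ is defined and continuous on an open subset of $T\times\Omega_{t_0}$ which contains $T\times\{O\}$. As $T$ is compact, this subset contains $T\times B$ for some $B$.

Running the flows backwards in the opposite order gives the inverse of $\Phi$. It is likewise continuous and defined on an open subset of $\Omega$, so $\Phi$ is an open embedding. The flows lift the coordinate translations, preserve $f$, and restrict to smooth flows on $T$, on $S$ and on $\Omega\setminus\Sigma$. This gives (1), (2) and (3).
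\end{proof}

With $\varphi_t:=\Phi(t,\cdot)$, Case I is the Preliminary Theorem and Case II is part (iii) of Theorem~A. Applied to small cubes in a connected manifold $T$, Theorem~\ref{requiv} also gives the topological $R$-equivalence in part (ii). The rest of parts (i) and (ii) is Theorem~\ref{linkfib}. This completes the proof of Theorem~A.

\end{document}
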